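\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\R{\mathbf{R}}
\newcommand\MinPl{\ensuremath{\mathsf{Min}}\xspace}
\newcommand\MaxPl{\ensuremath{\mathsf{Max}}\xspace}
\newcommand\SPTG{\textsf{SPTG}\xspace}
\newcommand\SPTGs{\textsf{SPTG}s\xspace}
\newcommand\game{\mathcal{G}}
\newcommand\Val{\mathsf{Val}}
\newcommand\uval{\overline{\mathsf{Val}}}
\newcommand\lval{\underline{\mathsf{Val}}}
\newcommand\wait{\mathsf{wait}}
\newcommand\taumin{\tau_{\mathsf{Min}}}
\newcommand\taumax{\tau_{\mathsf{Max}}}

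\title{Simple Priced Timed Games Are Simple After All}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In a simple priced timed game, two players move a token on a weighted
  graph during at most one time unit, and both moving and waiting have a
  price. One player wants to reach a target cheaply, and the other opposes
  this. Brihaye, Geeraerts, Haddad, Lefaucheux and Monmege proved that, for
  weights of arbitrary sign, the finite value functions of these games are
  continuous and piecewise affine with at most exponentially many
  cutpoints, and that values and optimal strategies are computable in
  exponential time. We give a short, self-contained proof of this theorem.
  It sweeps the clock backwards once, changing the choice of one location
  at a time, and a one-paragraph argument shows that no combination of
  choices occurs twice. Determinacy and continuity come out of the
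  construction, and the bound on the number of cutpoints does not depend on
  the weights.
\end{abstract}

\section{Introduction}

Designing a controller for a real-time system can be viewed as looking for
a strategy in a game against the environment. When the system also consumes
and produces a resource, a natural model is that of \emph{priced timed
games}. Each location of a timed automaton belongs to one of two players,
\MinPl and \MaxPl. Its owner chooses a delay, charged at the rate of the
location, and then a transition, which has its own price. Player \MinPl
wants to reach a final location at the lowest total cost, and \MaxPl has
the opposite aim. The game is \emph{simple} (an \SPTG) if it has one clock,
which is never reset, and every transition is enabled as long as this clock
is in $[0,1]$.

\begin{figure}[tbp]
  \centering
  \begin{tikzpicture}[>=latex,font=\small,
      mn/.style={draw,circle,minimum size=7mm,inner sep=0pt},
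      mx/.style={draw,rectangle,minimum size=6.5mm,inner sep=0pt}]
    \node[mn,label=above:{$-12$}] (6) at (0,2) {$\ell_6$};
    \node[mn,label=below:{$8$}] (5) at (0,0) {$\ell_5$};
    \node[mn,label=above:{$-2$}] (1) at (2.2,2) {$\ell_1$};
    \node[mx,label=above left:{$-14$}] (2) at (2.2,0) {$\ell_2$};
    \node[mn,label=above:{$4$}] (3) at (4.4,1) {$\ell_3$};
    \node[mx,label=below:{$3$}] (4) at (6.6,2) {$\ell_4$};
    \node[mn,label=below:{$-16$}] (7) at (6.6,0) {$\ell_7$};
    \node[mn,double] (f) at (8.8,1) {$\ell_f$};
    \path[->] (1) edge (2) (2) edge (3) (2) edge (5) (5) edge (6)
      (6) edge node[above] {$1$} (1)
      (5) edge[bend right=22] node[below] {$2$} (7)
      (3) edge node[below] {$6$} (7) (3) edge (1) (3) edge (4)
      (4) edge node[below] {$-7$} (f) (7) edge (f)
      (1) edge[bend left=45] (f);
  \end{tikzpicture}
  \caption{An \SPTG from~\cite{BGHLM15}. Circles belong to \MinPl and
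    squares to \MaxPl. Locations carry their rates, unlabelled transitions
    have price $0$, and $\ell_f$ is final with cost $0$.}
  \label{fig:example}
\end{figure}

Figure~\ref{fig:example} shows such a game. From $\ell_7$ with clock value
$\nu$, \MinPl should wait until time runs out, for a cost of $-16(1-\nu)$.
Elsewhere the best move depends on $\nu$, and the optimal cost from
$\ell_1$ has five affine pieces (Example~\ref{ex:run}). Two things make
these games hard to analyse. One must bound the number of times the best
moves change, although they depend on each other around cycles. One must
also ensure that \MinPl, who may profit from negative cycles, does reach
the target in the end.

\paragraph{Related work.}
Priced timed games were studied in~\cite{ABM04,BCFL04}. With one clock and
\emph{non-negative} prices, they were solved by Bouyer, Larsen, Markey and
Rasmussen~\cite{BLMR06}, and then in exponential time by
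Rutkowski~\cite{Rut11}. Both proofs forbid waiting in one more location at
each level of a recursion. Still for non-negative prices, Hansen,
Ibsen-Jensen and Miltersen~\cite{HIM13} replaced the recursion by a
backward sweep of the clock. They solve an untimed game with infinitesimal
costs at each cutpoint, and count the cutpoints with a matrix-valued
potential for strategy iteration. Exponentially many cutpoints can indeed
occur~\cite{FIS20}.

\SPTGs with \emph{arbitrary} prices were solved by Brihaye, Geeraerts,
Haddad, Lefaucheux and Monmege~\cite{BGHLM15}. Their proof first
establishes determinacy and continuity. It then proceeds by induction on
the number of locations where waiting is allowed, with a geometric count of
line segments at each level, and a further argument shows that their
algorithm terminates. The journal version~\cite{BGHLM22} extends this work
and also reports a pseudo-polynomial bound, which we do not address.
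Monmege, Parreaux and Reynier~\cite{MPR25} build on these results to solve
all one-clock games.

\paragraph{Contributions.}
We reprove the main theorem of~\cite{BGHLM15} in full, including urgent
locations and affine final costs. The proof needs no prior determinacy or
continuity result, no induction on locations and no auxiliary timed games.

The closest earlier argument is that of~\cite{HIM13}. From it we take the
backward sweep, the treatment of waiting as one more choice, and the plan
of showing that improving choices never lead back to an earlier profile.
Our bound on cutpoints is one of the two obtained there for non-negative
prices. We add two observations. First, the sweep works for arbitrary
prices, because it can preserve the property that all cycles allowed by
\MinPl are negative (Lemma~\ref{lem:pivot}). Second, its termination
follows from a short extremal argument, without potentials, path lengths or
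infinitesimals (Lemma~\ref{lem:norepeat}).

The other ingredients are known, and we include their proofs. Letting
\MinPl follow negative cycles before heading for the target is the idea of
the switching strategies of~\cite{BGHM17,BGHLM15}. The sweep is initialised
by strategy improvement in the style of Bj\"orklund and
Vorobyov~\cite{BV07}. Moving a vector until a new edge becomes tight is
familiar from parametric shortest paths~\cite{KO81} and polyhedral value
iteration~\cite{Koz21}.

\section{Simple priced timed games: definitions and preliminary results}
\label{sec:prelim}

\paragraph{Notations and definitions.}
An \SPTG $\game$ has a finite set of \emph{locations}
$L=L_{\mathsf{Min}}\uplus L_{\mathsf{Max}}\uplus L_f$, split between the
two players and the \emph{final} locations. It has a set
$L_u\subseteq L\setminus L_f$ of \emph{urgent} locations, and a set
$\Delta\subseteq(L\setminus L_f)\times L$ of \emph{transitions}. Each
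non-final location $\ell$ has $d_\ell\geq1$ outgoing transitions, which
belong to its owner, and an integer \emph{price-rate} $\pi(\ell)$. Each
transition has an integer \emph{price} $\pi(\ell,\ell')$, and the price of
a path is the sum of the prices of its transitions. Each final location
$\ell$ has an affine \emph{final cost function} $\varphi_\ell$ with
rational coefficients. Numbers are written in binary.

A \emph{configuration} is a pair $(\ell,\nu)\in L\times[0,1]$. If $\ell$ is
not final, its owner chooses a \emph{move} $(\ell,\nu)\to(\ell',\nu')$,
where $(\ell,\ell')\in\Delta$ and $\nu\leq\nu'\leq1$, with $\nu'=\nu$ if
$\ell$ is urgent. This move costs $(\nu'-\nu)\pi(\ell)+\pi(\ell,\ell')$. A
\emph{play} is a maximal sequence of consecutive moves. An infinite play
costs $+\infty$. A finite play ends in some $(\ell,\nu)$ with
$\ell\in L_f$, and costs $\varphi_\ell(\nu)$ plus the costs of its moves.

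A \emph{strategy} of a player chooses a move after each finite history that
ends in a location of this player. From a configuration, a strategy of
\MinPl (respectively, \MaxPl) \emph{guarantees} the supremum (respectively,
infimum) of the costs of the plays that conform to it. The \emph{upper
value} $\uval(\ell,\nu)$ is the infimum of the guarantees of \MinPl, and
the \emph{lower value} $\lval(\ell,\nu)$ is the supremum of those of
\MaxPl. Clearly $\lval\leq\uval$. When they are equal, we write $\Val$ for
both, and call a strategy \emph{optimal} if it guarantees $\Val$ from every
configuration. A \emph{cutpoint} of a piecewise affine function is a point
where its slope changes. We let
\[
  n=|L| \qquad\text{and}\qquad
  P=\prod_{\ell\notin L_f}(d_\ell+1)\;\leq\;
  \min\big(2^{|\Delta|},(n+1)^n\big).
\]
Our goal is the following statement. It is \cite[Theorem~2]{BGHLM15} with
explicit bounds.

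\begin{theorem}\label{thm:main}
  In every \SPTG $\game$, the upper and lower values coincide. For each
  location $\ell$, the function $\Val(\ell,\cdot)$ is constantly $+\infty$,
  constantly $-\infty$, or continuous and piecewise affine with fewer than
  $P$ cutpoints. If no value is infinite, both players have optimal
  strategies. The value functions and these strategies are computable in
  time polynomial in $P$ and the size of $\game$, hence in exponential
  time.
\end{theorem}

After multiplying all rates, prices and final costs by a common
denominator, we may assume that each $\varphi_\ell$ has integer
coefficients. We give each final location the rate
$\pi(\ell)=\varphi_\ell(0)-\varphi_\ell(1)$, so that $\varphi_\ell$ has
slope $-\pi(\ell)$. Let $W$ be the least positive integer that bounds, in
absolute value, all rates, all prices, and all final costs on $[0,1]$.

\paragraph{Reaching the target.}
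Starting from $A=L_f$, repeatedly add to $A$ any location of \MinPl with a
successor in $A$, and any location of \MaxPl with all its successors in
$A$. From outside the resulting set, \MaxPl can avoid $A$ forever, so both
values are $+\infty$ there. Only \MinPl has transitions that leave $A$, and
\MaxPl can answer them by forcing the cost $+\infty$. Deleting
$L\setminus A$ therefore preserves the values of the other locations, and
creates no dead end. \emph{From now on we assume $A=L$.} Let $\alpha$ be
the strategy of \MinPl that moves without delay to a fixed successor added
earlier to $A$. It reaches $L_f$ in fewer than $n$ moves.

\paragraph{Policies and negative cycles.}
The \emph{options} of a non-final location are its outgoing transitions
and, if it is not urgent, the symbol $\wait$. A \emph{policy} $\sigma$
selects one option $\sigma(\ell)$ at every non-final location, for both
players. There are at most $P$ policies. Let $G_\sigma$ be the graph on $L$
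formed by \emph{all} transitions of \MaxPl and the \emph{selected}
transitions of \MinPl. We call $\sigma$ an \emph{NC-policy} if every cycle
of $G_\sigma$ has negative price, hence price at most $-1$.

For a strategy $\tau$ of \MinPl, let $\tau^N$ be the strategy that follows
$\tau$ during the first $N$ moves of the play, and $\alpha$ afterwards.

\begin{lemma}\label{lem:switching}
  Suppose that the transitions of every history conforming to $\tau$ form a
  concatenation of at most $k$ paths, each in the graph of some NC-policy.
  Then every play conforming to $\tau^N$ is finite, and it conforms to
  $\tau$ or costs at most $(k+2)nW-N/n$.
\end{lemma}
\begin{proof}
  The play has fewer than $N+n$ moves. If it has at most $N$, it conforms
  to $\tau$, so assume that it has more. A path of length $m$ in the graph
  of an NC-policy decomposes into a simple path and at least $(m-n+1)/n$
  simple cycles. Its price is thus at most
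  $(n-1)W-(m-n+1)/n\leq nW-m/n$. So the first $N$ transitions have total
  price at most $knW-N/n$. The other transitions add at most $(n-1)W$, all
  delays together at most $W$, and the final cost at most $W$.
\end{proof}

\section{SPTGs with no time left}
\label{sec:start}

We first define the invariant of the sweep, and establish it at clock value
$1$. Given a vector $v\in\R^L$, the \emph{slack} of a transition is
\[
  s_v(\ell,\ell')=\pi(\ell,\ell')+v(\ell')-v(\ell),
\]
and the transition is \emph{tight} if its slack is $0$. A pair $(v,\sigma)$
is a \emph{certificate} if
\begin{itemize}
\item[(C1)] transitions of \MinPl have slack $\geq0$, and transitions of
  \MaxPl have slack $\leq0$;
\item[(C2)] every transition selected by $\sigma$ is tight;
\item[(C3)] $\sigma$ is an NC-policy.
\end{itemize}
The price of a cycle is the sum of its slacks, and under (C1) and (C2) all
slacks in $G_\sigma$ are $\leq0$. So, given (C1) and (C2), condition (C3)
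is equivalent to
\begin{itemize}
\item[(C3$'$)] $G_\sigma$ has no cycle of tight transitions.
\end{itemize}

\begin{proposition}\label{prop:start}
  In time polynomial in $P$ and the size of $\game$, one can compute:
  \begin{itemize}
  \item[$(i)$] a set $X$ of locations where both values are constantly
    $-\infty$, whose deletion leaves an \SPTG with unchanged values in
    which $\alpha$ can still be played;
  \item[$(ii)$] a certificate $(v_0,\sigma_0)$ of this \SPTG such that
    $\sigma_0$ never selects $\wait$, the entries of $v_0$ are integers in
    $[-nW,nW]$, and $v_0(\ell)=\varphi_\ell(1)$ for $\ell\in L_f$.
  \end{itemize}
\end{proposition}
\begin{proof}
  Let $\sigma$ be an NC-policy that never waits. To a path ending in a
  final location $\ell_f$, assign its price plus $\varphi_{\ell_f}(1)$. Let
  $v_\sigma(\ell)$ be the maximum of this quantity over the paths of
  $G_\sigma$ from $\ell$ to $L_f$, or $-\infty$ if there is none. As cycles
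  are negative, the maximum is attained by a simple path, and the
  Bellman--Ford algorithm computes it. We have
  \begin{equation}\label{eq:super}
    v_\sigma(a)\geq\pi(a,b)+v_\sigma(b)
    \qquad\text{for every transition $(a,b)$ of $G_\sigma$.}
  \end{equation}

  Start with a policy that never waits and agrees with $\alpha$; its graph
  is acyclic. Suppose that a transition $(\ell,\ell')$ of \MinPl satisfies
  $v_\sigma(\ell)>\pi(\ell,\ell')+v_\sigma(\ell')$, and let $\sigma'$ be
  obtained by selecting it. Then $v_\sigma$ satisfies the
  inequality~\eqref{eq:super} on all of $G_{\sigma'}$, strictly on
  $(\ell,\ell')$. In particular, $v_\sigma$ is finite at every location
  that can reach $\ell$ or $L_f$ in $G_{\sigma'}$. Summing the inequalities
  around the cycles through $(\ell,\ell')$ shows that $\sigma'$ is an
  NC-policy. Summing them along paths to $L_f$ gives
  $v_{\sigma'}\leq v_\sigma$, strictly at $\ell$. Repeating this step thus
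  never returns to an earlier policy. After fewer than $P$ steps we obtain
  $\sigma$ such that
  \begin{equation}\label{eq:sub}
    v_\sigma(\ell)\leq\pi(\ell,\ell')+v_\sigma(\ell')
    \qquad\text{for every transition $(\ell,\ell')$ of \MinPl.}
  \end{equation}

  Let $X=\{\ell\mid v_\sigma(\ell)=-\infty\}$, and let $\tau$ be the
  strategy of \MinPl that follows $\sigma$ without delay. No finite play
  from $X$ conforms to $\tau$. By Lemma~\ref{lem:switching}, $\tau^N$
  guarantees at most $3nW-N/n$ from $X$, at every clock value, so both
  values are $-\infty$ there. By~\eqref{eq:sub}, only \MaxPl has
  transitions that enter $X$ from outside, and \MinPl can answer them by
  forcing an arbitrarily low cost. Deleting $X$ thus preserves both
  $\alpha$ and the other values.

  Outside $X$, let $v_0=v_\sigma$, and let $\sigma_0$ select at each
  non-final location the first transition of a maximising path. This
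  transition avoids $X$, so no dead end is created, and it is tight, which
  is (C2). For \MinPl it is the transition selected by $\sigma$, which
  gives (C3). Finally, \eqref{eq:super} and~\eqref{eq:sub} give (C1).
\end{proof}

\section{Solving general SPTGs}
\label{sec:sweep}

We assume that $X$ has been deleted, and carry the certificate
$(v_0,\sigma_0)$ from clock value $1$ down to $0$. The values of the game
play no role until the last step, where we check that they are what has
been computed.

\paragraph{The sweep.}
Let $(v,\sigma)$ be a certificate. The \emph{$\sigma$-path} from $\ell$ is
obtained by following the selected transitions. By (C2) and (C3$'$) it has
no cycle, so it stops in a location $\ell^\star$ that is final or selects
$\wait$. We let
\[
  \lambda_\sigma(\ell)=\pi(\ell^\star).
\]
Intuitively, this is the rate at which extra time is charged when both
players follow $\sigma$ from $\ell$. Note that $\lambda_\sigma$ depends on
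$\sigma$ alone, and is constant along each $\sigma$-path.

At a location $\ell$, the option $\wait$ \emph{offers} the rate
$\pi(\ell)$, and a transition $(\ell,\ell')$ offers the rate
$\lambda_\sigma(\ell')$. An option of \MinPl (respectively, \MaxPl) at
$\ell$ is \emph{attractive} if it offers a rate strictly smaller
(respectively, greater) than $\lambda_\sigma(\ell)$. An attractive option
is \emph{improving} if it is $\wait$ or a tight transition.

Algorithm~\ref{alg:sweep} has two kinds of steps. A \emph{pivot} selects
one improving option, giving priority to \MaxPl. When there is none, a
\emph{slide} decreases the clock until an attractive transition becomes
tight. The output is a function $f\colon[0,1]\to\R^L$, with components
$f_\ell$. The next two lemmas show that $(v,\sigma)$ is a certificate
throughout.

\begin{algorithm}[tbp]
  \caption{\texttt{sweep}$(\game,v_0,\sigma_0)$}\label{alg:sweep}
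  \DontPrintSemicolon
  $(v,\sigma):=(v_0,\sigma_0)$;\quad $r:=1$\;
  \While{$r>0$}{
    \uIf{some $\ell\in L_{\mathsf{Max}}$ has an improving option $o$}{
      $\sigma(\ell):=o$\tcp*[r]{pivot}
    }
    \uElseIf{some $\ell\in L_{\mathsf{Min}}$ has an improving option $o$}{
      $\sigma(\ell):=o$\tcp*[r]{pivot}
    }
    \Else{
      $h:=\min\Big(\{r\}\cup\Big\{
        \frac{|s_v(\ell,\ell')|}
             {|\lambda_\sigma(\ell')-\lambda_\sigma(\ell)|}
        : (\ell,\ell')\text{ attractive}\Big\}\Big)$\tcp*[r]{slide}
      $f(\nu):=v+(r-\nu)\lambda_\sigma$ for all $\nu\in[r-h,r]$\;
      $v:=v+h\lambda_\sigma$;\quad $r:=r-h$\;
    }
  }
  \Return{$f$}
\end{algorithm}

\begin{lemma}\label{lem:pivot}
  A pivot at $\ell$ turns a certificate $(v,\sigma)$ into a certificate
  $(v,\sigma')$. Moreover, $\lambda_{\sigma'}(\ell)<\lambda_\sigma(\ell)$
  if $\ell$ belongs to \MinPl, and
  $\lambda_{\sigma'}(\ell)>\lambda_\sigma(\ell)$ if $\ell$ belongs to
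  \MaxPl.
\end{lemma}
\begin{proof}
  Conditions (C1) and (C2) are immediate. So is (C3$'$), unless \MinPl
  selects a transition $(\ell,\ell')$, as the graph gains no edge
  otherwise. In that case \MaxPl has no improving option, so
  $\lambda_\sigma$ does not increase along any tight transition of
  $G_\sigma$. It strictly decreases along $(\ell,\ell')$. Hence this new
  edge lies on no cycle of tight transitions of $G_{\sigma'}$, and (C3$'$)
  holds.

  It remains to see that $\lambda_{\sigma'}(\ell)$ is the rate that was
  offered. This is clear for $\wait$. For a transition $(\ell,\ell')$ we
  have $\lambda_\sigma(\ell')\neq\lambda_\sigma(\ell)$, so the
  $\sigma$-path from $\ell'$ avoids $\ell$ and is unchanged by the pivot.
\end{proof}

\begin{lemma}\label{lem:slide}
  In a slide from a certificate $(v,\sigma)$, we have $h>0$, and
  $(v+t\lambda_\sigma,\sigma)$ is a certificate for all $t\in[0,h]$. If
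  $h<r$, the next step is a pivot.
\end{lemma}
\begin{proof}
  The slack of $(\ell,\ell')$ for $v+t\lambda_\sigma$ is
  $s_v(\ell,\ell')+t\big(\lambda_\sigma(\ell')-\lambda_\sigma(\ell)\big)$.
  For a selected transition it stays $0$. For any non-attractive
  transition, it is non-decreasing in $t$ if the owner is \MinPl, and
  non-increasing if the owner is \MaxPl, so (C1) persists. An attractive
  transition is not tight at $t=0$, since no option is improving. Its slack
  moves towards $0$, and vanishes when $t$ equals the ratio in the
  definition of $h$. This proves the first assertion. If $h<r$, some
  attractive transition is tight at $t=h$, hence improving.
\end{proof}

\paragraph{Termination.}
The whole bound on the number of cutpoints rests on the following lemma.

\begin{lemma}\label{lem:norepeat}
  Algorithm~\ref{alg:sweep} never returns to a policy that it has left.
\end{lemma}
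\begin{proof}
  Suppose that successive pivots, possibly separated by slides, produce
  policies $\sigma^0,\sigma^1,\dots,\sigma^p=\sigma^0$ with $p\geq1$. Call
  a location \emph{active} if one of these pivots occurs there. Choose an
  index $j$ and an active location $\ell$ that minimise
  $m=\lambda_{\sigma^j}(\ell)$. Replacing $\ell$ by the last active
  location on its $\sigma^j$-path does not change $m$, so we may assume
  that no location after $\ell$ on this path is active. Let
  $o=\sigma^j(\ell)$. As the rest of the path never changes,
  \[
    \lambda_{\sigma^i}(\ell)=m \qquad\text{whenever } \sigma^i(\ell)=o.
  \]
  Since $\ell$ is active and the sequence is cyclic, one of the pivots at
  $\ell$ abandons $o$, and another adopts $o$. We apply
  Lemma~\ref{lem:pivot}. If $\ell$ belongs to \MinPl, then
  $\lambda(\ell)<m$ just after $o$ is abandoned. If $\ell$ belongs to
  \MaxPl, then $\lambda(\ell)<m$ just before $o$ is adopted. Both cases
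  contradict the minimality of $m$.
\end{proof}

So there are fewer than $P$ pivots and, by Lemma~\ref{lem:slide}, the
algorithm stops after $K\leq P$ slides. Let $1=r_0>r_1>\dots>r_K=0$ be the
successive values of $r$, and let $\sigma_i$ be the policy during the $i$th
slide. By construction, each $f_\ell$ is continuous, and is affine with
slope $-\lambda_{\sigma_i}(\ell)$ on $[r_i,r_{i-1}]$. As $f(1)=v_0$, we get
$|f_\ell|\leq nW+W\leq2nW$. For a final location we have
$f_\ell=\varphi_\ell$, because these functions agree at $1$ and both have
slope $-\pi(\ell)$.

\paragraph{Values and optimal strategies.}
The policy \emph{in force} at $\nu$ is $\sigma_i$ if
$\nu\in[r_i,r_{i-1})$, and $\sigma_0$ if $\nu=1$. It forms a certificate
with $f(\nu)$. We define memoryless strategies $\taumin$ and $\taumax$ by
the same rule:
\begin{quote}
  from $(\ell,\nu)$, wait until the least $\nu'\geq\nu$ at which the policy
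  in force selects a transition at $\ell$, and take this transition.
\end{quote}
This $\nu'$ exists because the intervals are closed on the left and
$\sigma_0$ never waits. It equals $\nu$ if $\ell$ is urgent.

\begin{proposition}\label{prop:correct}
  We have $\lval(\ell,\nu)=\uval(\ell,\nu)=f_\ell(\nu)$ for all
  $(\ell,\nu)$. The strategies $\taumax$ and $\taumin^N$, with
  $N=(K+5)n^2W$, are optimal.
\end{proposition}
\begin{proof}
  Let $g_\ell(\nu)=f_\ell(\nu)+\nu\,\pi(\ell)$. A move
  $(\ell,\nu)\to(\ell',\nu')$ of cost $c$ satisfies
  \begin{equation}\label{eq:move}
    c+f_{\ell'}(\nu')-f_\ell(\nu)
    =\big(g_\ell(\nu')-g_\ell(\nu)\big)+s_{f(\nu')}(\ell,\ell').
  \end{equation}
  We claim that both terms on the right are $\geq0$ for every move of
  \MinPl, and $\leq0$ for every move of \MaxPl. For the second term this is
  (C1). The first term is $0$ if $\ell$ is urgent. Otherwise, the slope of
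  $g_\ell$ on $[r_i,r_{i-1}]$ is $\pi(\ell)-\lambda_{\sigma_i}(\ell)$,
  which has the required sign because $\wait$ is not improving when a slide
  occurs. Moreover, both terms vanish if the move follows $\taumin$ or
  $\taumax$. Indeed, the slope of $g_\ell$ is $0$ wherever the policy in
  force waits at $\ell$, and the transition taken is tight by (C2).

  Along a finite play from $(\ell,\nu)$, the left-hand sides
  of~\eqref{eq:move} add up to the cost of the play minus $f_\ell(\nu)$.
  Hence a finite play costs at least $f_\ell(\nu)$ if it conforms to
  $\taumax$, and at most $f_\ell(\nu)$ if it conforms to $\taumin$. As
  infinite plays cost $+\infty$, the strategy $\taumax$ guarantees at least
  $f_\ell(\nu)$.

  In a history conforming to $\taumin$, each transition lies in the graph
  of the policy in force when it is taken. Since the clock never decreases,
  Lemma~\ref{lem:switching} applies with $k=K+1$. So a play conforming to
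  $\taumin^N$ is a finite play conforming to $\taumin$, or it costs at most
  $(K+3)nW-N/n=-2nW$. In both cases it costs at most $f_\ell(\nu)$. We
  conclude that
  $f_\ell(\nu)\leq\lval(\ell,\nu)\leq\uval(\ell,\nu)\leq f_\ell(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The locations deleted in Sections~\ref{sec:prelim} and~\ref{sec:start}
  have constant value $+\infty$ and $-\infty$, respectively. By
  Proposition~\ref{prop:correct}, any other location $\ell$ has value
  $f_\ell$, which is continuous with at most $K\leq P$ affine pieces. If no
  value is infinite, nothing was deleted, and the same proposition gives
  optimal strategies. They are described by the $r_i$, the $\sigma_i$,
  $\alpha$ and $N$.

  The sweep has fewer than $2P$ steps, each made of polynomially many
  arithmetic operations. Initially, $r$ and the entries of $v$ are
  integers. In a slide, $h$ is either $r$ or the absolute value of a slack
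  divided by an integer in $[1,2W]$. So after $i$ slides, $r$ and the
  entries of $v$ have a common denominator at most $(2W)^i$. Being bounded
  by $2nW$ in absolute value, they have $O(P\log(2nW))$ bits. Together with
  Proposition~\ref{prop:start}, this gives the stated running time.
\end{proof}

\begin{example}\label{ex:run}
  In Figure~\ref{fig:example}, no location is deleted. On
  $\ell_1,\dots,\ell_7$ we have $v_0=(0,1,-7,-7,1,1,0)$, and $\sigma_0$
  selects the successors
  $(\ell_f,\ell_5,\ell_4,\ell_f,\ell_6,\ell_1,\ell_f)$. The table lists the
  pivots at each value of $r$, and the rate of $\ell_1$ in the next slide.
  \[
    \begin{array}{c|r|l|r}
      r & f_{\ell_1}(r) & \text{pivots, in order}
        & \lambda_\sigma(\ell_1)\\ \hline
      1    & 0    & \ell_4,\ \ell_1,\ \ell_6,\ \ell_7\text{ wait} & -2\\
      9/10 & -0.2 & \ell_1\to\ell_2 & -12\\
      3/4  & -2   & \ell_5\to\ell_7,\ \ \ell_2\text{ waits} & -14\\
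      1/2  & -5.5 & \ell_2\to\ell_3,\ \ \ell_1\text{ waits},\ \
                    \ell_3\to\ell_1 & -2\\
      1/4  & -6   & \ell_3\to\ell_7,\ \ \ell_2\text{ waits},\ \
                    \ell_1\to\ell_2 & -14\\
      0    & -9.5 & &
    \end{array}
  \]
  The priority of \MaxPl matters at $r=1/2$, where $(\ell_2,\ell_3)$ and
  $(\ell_3,\ell_1)$ become improving together. Had \MinPl pivoted first,
  $G_\sigma$ would have contained the cycle $\ell_1\ell_2\ell_3\ell_1$ of
  price $0$, violating (C3).
\end{example}

\end{document}
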